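\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Global Solution and Large-Time Profile of the Time-Fractional KdV
Equation using Averaging and Entropy Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time-fractional Korteweg--de Vries (KdV) equation proposed for
electron-acoustic waves in the auroral zone is studied for every order
$0<\alpha<1$ and for initial pulses of any size. It has a unique global
solution, which is the limit of an explicit iteration. The large-time form of
this solution is determined. No solitary wave survives. A pulse of mass $M>0$
splits into two self-similar waves of height $t^{-\alpha/2}$ and width
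$t^{\alpha/2}$, which carry the mass $4M/3$ to the right and $-M/3$ to the
left. These fractions do not depend on $\alpha$ or on the shape of the pulse.
They are selected by half of a soliton that stays at the initial position. A
pulse of negative mass produces a single wave. The exact large-time law for the
time-averaged electrostatic potential is obtained in terms of the plasma
parameters.

\begin{description}
\item Keywords: time-fractional KdV equation, Caputo derivative, self-similar
solution, cnoidal waves, zero-dispersion limit.
\item PACS: 05.45.Yv, 52.35.Sb, 02.30.Jr
\end{description}
\end{abstract}

\section{Introduction}

Derivatives of fractional order allow memory and loss to be described within a
Lagrangian formalism \cite{Riewe,Agrawal}. El-Wakil, Abulwafa, Elshewy and
Mahmoud \cite{EW} used this idea to obtain a time-fractional KdV equation for
electron-acoustic waves in the dayside auroral zone. They computed two
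variational iterates from a $\sech^2$ pulse and read off how the amplitude
depends on the order $\alpha$ and on the plasma parameters.

Approximations of this kind have been constructed by several methods
\cite{Momani,Wang,Zhang}. They are expansions in powers of $t^\alpha$, and their
truncations do not describe large times. Choi \cite{Choi} has given numerical
evidence that the series for the $\sech^2$ pulse diverges for all $t>0$.
Rigorous work on the equation includes the analysis of numerical schemes
\cite{Wei} and blow-up criteria for certain boundary value problems
\cite{Ahmad}.

More is known when dispersion is replaced by diffusion. Optimal decay rates were
found in \cite{KSVZ} for linear equations and, recently, by Ignat \cite{Ignat}
for convection--diffusion equations. Self-similar solutions of the
time-fractional porous medium equation are constructed in \cite{GPV}, and
conservation laws with memory are studied in \cite{CGL,LMZ}. These equations
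have a comparison principle, which the KdV equation lacks.

We know of no earlier result giving the decay rate or the limiting shape of
solutions of the nonlinear time-fractional KdV equation on the line. Both are
found here, for all $0<\alpha<1$ and without a smallness assumption
(Theorem~\ref{main}). For a pulse of mass $M>0$ the result reads
\[
u(x,t)=\frac{\ell}{t^{\alpha}}\Big[2f\Big(\frac{x}{2\ell}\Big)
-f\Big(-\frac{x}{\ell}\Big)\Big]+o(t^{-\alpha/4})\quad\text{in }L^2(\R),
\qquad \ell=\sqrt{Mt^\alpha/3},
\]
where $f$ is a probability density on $(0,\infty)$ that depends only on
$\alpha$.

The proof uses rescaling, as in \cite{EVZ}, to turn the large-time limit into a
zero-dispersion limit. For $\alpha=1$ such limits are oscillatory \cite{LL}. We
describe the possible oscillations by Young measures \cite{Tartar} and by
Whitham's averaging \cite{Whitham}. The main step is the construction of two
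convex entropies of the averaged system, which force the oscillations to
vanish. We also use the difference quotients of Alt and Luckhaus \cite{AL},
doubling of variables \cite{Kruzhkov,Otto} and the relative entropy method
\cite{Dafermos}. The steady profiles that appear near $x=0$ are of a type known
from transcritical flow over an obstacle \cite{Miles,GS,KBB}.

Section 2 sets up the equation and constructs its global solution. Section 3
develops the rescaling and averaging method. In Section 4 the large-time
solution is obtained, and Section 5 applies it to the auroral plasma.

\section{Basic Equations and Global Solution}

\subsection{The model}

In \cite{EW} the right-sided fractional derivative is discarded on grounds of
causality. The first iterate, equation (35) there, is that of the Caputo problem
\begin{equation}\label{phys}
{}^C\!D^\alpha_\tau\Phi+A\Phi\Phi_\xi+B\Phi_{\xi\xi\xi}=0,\qquad
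A=-\frac{3\gamma+\lambda^4}{2\lambda},\quad B=\frac{\lambda^3}{2},\quad
\lambda^2=\frac{1+3\delta}{1-\delta},
\end{equation}
which we take as the model. Here $\Phi$ is the potential, $\gamma$ the ratio of
hot to cold electron densities and $\delta$ the non-thermal parameter. Put
$t=\tau$, $x=B^{-1/3}\xi$ and $u=AB^{-1/3}\Phi$. The letters in \eqref{phys} are
free for other uses until Section 5.

All functions are extended by zero to $t<0$. Let
\[
k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \kappa=-k',\qquad
Du=\partial_t(k*u)=\int_0^\infty[u(t)-u(t-s)]\kappa(s)\,ds .
\]
Let $D^*$ be the adjoint of $D$, and let $I^\beta$ be convolution with
$t^{\beta-1}/\Gamma(\beta)$. The initial value problem becomes
\begin{equation}\label{kdv}
Du+uu_x+u_{xxx}=k(t)u_0(x),\qquad x\in\R,\ t>0 .
\end{equation}
A \emph{solution} is a real function $u\in C([0,\infty);H^3(\R))$ with
$u=u_0-I^\alpha(uu_x+u_{xxx})$. It is locally $C^\alpha$ in time with values in
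$L^2$. We write $\|\cdot\|_q$ for the norm of $L^q(\R)$.

\subsection{Properties of the fractional derivative}

We state these for $0<t<1$; the length of the interval plays no role. Put
$\Sigma=\R\times(0,1)$ and $X=L^2(\R_x;H^{\alpha/2}(\R_t))$, and let $J$ denote
any compact subinterval of $(0,1)$. Let $\mathcal X$ be the set of
$z\in L^2(\Sigma)$ such that $\zeta z\in X$ for all $\zeta\in C_c^\infty(0,1)$.
The values of $z$ may lie in a Hilbert space.

The symbol of $D$ is $(i\tau)^\alpha$, and its kernel is smooth off the
diagonal. Hence, if $w$ is supported in $\R\times J$ and $\zeta=1$ near $J$,
\begin{equation}\label{pair}
|\langle Dz,w\rangle|\le C(\|\zeta z\|_X+\|z\|_{L^2(\Sigma)})\|w\|_X .
\end{equation}
Lipschitz maps act boundedly on the $H^{\alpha/2}$ seminorm. So for
$z\in\mathcal X$ and Lipschitz $\Lambda$ the product $\Lambda(z)\cdot Dz$ is
defined as the distribution
$\varphi\mapsto\langle Dz,\varphi\Lambda(z)\rangle$. In $\mathcal D'(\Sigma)$,
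\begin{gather}
2z\cdot Dz=D|z|^2+\mathcal E[z],\qquad
\mathcal E[z]=\int_0^\infty|z(t)-z(t-s)|^2\kappa(s)\,ds\ge k|z|^2,\label{sq}\\
D\eta(z)\le\nabla\eta(z)\cdot Dz,\label{cvx}
\end{gather}
where $\eta$ is convex, $\nabla\eta$ is Lipschitz and $\eta(0)=0$. These standard
relations (cf.\ \cite{KSVZ}) hold pointwise for smooth $z$, and in general by
mollification and \eqref{pair}.

Finally, let $Y,b\in L^1_\loc[0,1)$. Then
\begin{equation}\label{comp}
DY\le b\ \text{ in }\mathcal D'(0,1)\quad\text{and}\quad
\int_0^T|Y|\,dt=o(T^\alpha)\ \ (T\to0)\qquad\Longrightarrow\qquad Y\le I^\alpha b .
\end{equation}
Indeed, $k*Y-\int_0^tb$ is nonincreasing and its mean over $(0,T)$ tends to zero.
Thus $DY\le b$ also holds across $t=0$, and we may apply $I^\alpha$.

\subsection{A convergent iteration}

Let $\mathsf S(t)$ and $\mathsf K(t)$ be the Fourier multipliers with symbols
$E_{\alpha,1}(i\xi^3t^\alpha)$ and
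$i\xi t^{\alpha-1}E_{\alpha,\alpha}(i\xi^3t^\alpha)$. For $0<\alpha<1$ and real
$y$ the Mittag-Leffler functions satisfy $|E_{\alpha,\beta}(iy)|\le C/(1+|y|)$
\cite[Theorem 1.6]{Podlubny}. So $\mathsf S(t)$ is uniformly bounded on every
$H^s$, and the kernel of $\mathsf K(t)$ has $L^2$ norm $Ct^{\alpha/2-1}$. Let
$\Pi$ be the radial projection of $L^2$ onto the ball of radius $\|u_0\|_2$. Put
$u^{(0)}=u_0$ and
\begin{equation}\label{iter}
u^{(j+1)}(t)=\mathsf S(t)u_0-\frac12\int_0^t\mathsf K(t-s)\,[\Pi u^{(j)}(s)]^2\,ds .
\end{equation}

\begin{theorem}\label{gwp}
For $0<\alpha<1$ and $u_0\in H^3(\R)$, problem \eqref{kdv} has a unique solution,
and $\|u(t)\|_2\le\|u_0\|_2$. With $C=C(\alpha,\|u_0\|_2)$,
\[
\|u^{(j)}(t)-u(t)\|_2\le \frac{C^{j+1}t^{j\alpha/2}}{\Gamma(1+j\alpha/2)}
\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
The map $v\mapsto(\Pi v)^2$ is globally Lipschitz from $L^2$ to $L^1$. One step of
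\eqref{iter} therefore replaces the $L^2$ distance $d(t)$ between two functions
by at most $CI^{\alpha/2}d$. This gives a unique fixed point
$u\in C([0,\infty);L^2)$.

For $i\le3$ we have $\|\partial_x^i(\Pi v)^2\|_1\le C\|u_0\|_2\|v\|_{H^3}$ by
interpolation. Hence $\|u^{(j+1)}\|_{H^3}\le C+CI^{\alpha/2}\|u^{(j)}\|_{H^3}$, and
$u$ is locally bounded in $H^3$. It is then continuous in $H^3$ by the fixed
point equation. Solving the linear Volterra equation for each $\xi$ shows that
the fixed point equation is equivalent to \eqref{kdv} with $uu_x$ multiplied by
a scalar function of $t$. Multiplying by $u$ and using \eqref{sq} gives
\[
D\|u\|_2^2\le k\,(2\langle u_0,u\rangle-\|u\|_2^2)\le k\|u_0\|_2^2 .
\]
By \eqref{comp}, $\|u\|_2\le\|u_0\|_2$. So $\Pi u=u$ and $u$ solves \eqref{kdv}.
Every solution obeys the same bound and is therefore the fixed point. The error
estimate follows from $\|u^{(0)}-u\|_2\le2\|u_0\|_2$.
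\end{proof}

\section{Rescaling and Averaging Method}

From now on
\begin{equation}\label{data}
u_0\in H^3(\R)\cap L^1(\R),\qquad \int|x|u_0^2\,dx<\infty,\qquad M=\int u_0\,dx .
\end{equation}
Let $T_n\ge1$ and $K_n\ge1$ satisfy $T_n\to\infty$ and
\begin{equation}\label{seq}
\|u(t)\|_2\le K_nt^{-\alpha/4}\ \text{ on }(0,T_n],\qquad
\text{where either $K_n\to\infty$ or $K_n$ is constant.}
\end{equation}
The first case will give the decay rate, by contradiction. The second will give
the profile. Define
\begin{equation}\label{scale}
L_n=K_n^{2/3}T_n^{\alpha/2},\qquad \ep_n=K_n^{-1}T_n^{-\alpha/4},\qquad
u_n(x,t)=K_n^{-4/3}L_n\,u(L_nx,T_nt),
\end{equation}
and put $g_n=u_n(\cdot,0)$ and $m=\lim MK_n^{-4/3}$. Dropping the index $n$, we
have
\begin{gather}
Du+F_x=kg,\qquad uDu+G_x=kgu,\label{laws}\\
p=\ep u_x,\qquad F=\tfrac12u^2+\ep^2u_{xx},\qquad
G=uF-\tfrac16u^3-\tfrac12p^2,\label{flux}\\
0<\ep\le1,\qquad \|g\|_1\le\|u_0\|_1,\qquad
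\|u(t)\|_2\le t^{-\alpha/4}\quad(0<t\le1).\label{norm}
\end{gather}

\subsection{Estimates independent of the dispersion}

The next two lemmas hold uniformly for all solutions of
\eqref{laws}--\eqref{norm}.

\begin{lemma}\label{avg}
Let $0<t_0\le t_1<t_2\le1$, $h=t_2-t_1$ and $w=h^{-1}\int_{t_1}^{t_2}u\,dt$. Then,
with $C$ depending on $t_0$,
\[
\|w\|_\infty\le Ch^{-5\alpha/12},\qquad \ep\|w'\|_\infty\le Ch^{-5\alpha/8}.
\]
In particular, $\int\psi u\,dt$ and $\ep\int\psi u_x\,dt$ are uniformly bounded for
each $\psi\in C_c^\infty(0,1)$.
\end{lemma}

\begin{proof}
Let $S$ and $\bar F$ be the means of $u^2/2$ and $F$ over $(t_1,t_2)$. Then
$\ep^2w''+S=\bar F$ and $S\ge w^2/2$, while $\|S\|_1$ and $\|w\|_2$ are bounded. By
\eqref{norm}, $\|(k*u)(t_2)-(k*u)(t_1)\|_2\le Ch^{1-\alpha}$. So by \eqref{laws},
$\bar F'$ is the sum of a function bounded in $L^1$ and a function of size
$Ch^{-\alpha}$ in $L^2$. Comparing $\bar F$ with its mollification at the scale
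$L=h^{\alpha/3}$ gives
\[
\|\bar F\|_\infty\le C(1+h^{-\alpha}L^{1/2}+L^{-1}+L^{-5/2})
\le Ch^{-5\alpha/6}=:\lambda^2 .
\]
Write $w(x)=\lambda\tilde w(\lambda^{1/2}x/\ep)$. Then $|\tilde w''+\tilde S|\le1$
with $\tilde S\ge\tilde w^2/2$. Test with $\phi^4$, where $\phi$ is any translate of
a fixed cutoff function:
\[
\int\tilde S\phi^4\le C+C\int|\tilde w|\phi^2
\le C+C\Big(\int\tilde S\phi^4\Big)^{1/2}.
\]
So $\tilde w$ is bounded in $W^{2,1}$ on unit intervals, and
$|\tilde w|+|\tilde w'|\le C$. The last assertion follows by integration by parts
in $t$.
\end{proof}

We call a family \emph{$t$-equicontinuous in $L^q$} if, for every $J$, it is
bounded in $L^q(\R\times J)$ and its time translates converge to it uniformly in
that norm.

\begin{lemma}\label{bounds}
We have $\int_J\!\int\mathcal E[u]\,dx\,dt\le C_J$. The functions $u$ are
$t$-equicontinuous in $L^q$ for $2\le q<22/5$. The functions $p$, $\ep^2u_{xx}$
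and $F$ are $t$-equicontinuous in $L^2$, and $G$ is $t$-equicontinuous in $L^1$.
\end{lemma}

\begin{proof}
For $0\le\psi\in C_c^\infty(0,1)$, relations \eqref{sq}, \eqref{laws} and
Lemma~\ref{avg} give
\[
\iint\psi\,\mathcal E[u]=2\int g\Big(\int\psi ku\,dt\Big)dx
-\int\|u\|_2^2\,D^*\psi\,dt\le C .
\]
As in \cite{Ignat}, the datum enters only through its $L^1$ norm. Thus $\zeta u$
is bounded in $X$ for each $\zeta\in C_c^\infty(0,1)$. If $u_h$ is the mean of $u$
over $(t,t+h)$, it follows that $\|u-u_h\|^2_{L^2(\R\times J)}\le Ch^\alpha$. For
large $\lambda$ choose $h=C\lambda^{-12/(5\alpha)}$, so that $|u_h|\le\lambda/2$ by
Lemma~\ref{avg}. The subset of $\R\times J$ where $|u|>\lambda$ then has measure at
most $C\lambda^{-2}h^\alpha=C\lambda^{-22/5}$. Interpolation proves the claim for
$u$.

The function $w=\zeta u$ solves
\[
Dw+\ep^2w_{xxx}=-\tfrac12(\zeta u^2)_x+\zeta kg+r,\qquad
r=\int_0^\infty[\zeta(t)-\zeta(t-s)]u(t-s)\kappa(s)\,ds .
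\]
Only values of $u$ on $\Sigma$ occur in $r$, and $r$ is bounded in $L^2(\R^2)$ by
Young's inequality. Since
$\operatorname{Re}(i\tau)^\alpha=|\tau|^\alpha\cos(\pi\alpha/2)$, we have
$|(i\tau)^\alpha-i\ep^2\xi^3|\ge c(|\tau|^\alpha+\ep^2|\xi|^3)$. For $|\xi|\ge1$ this
gives
\[
\ep^2\xi^2|\hat w|\le C\Big(|\widehat{\zeta u^2}|
+|\xi|^{-1}|\widehat{\zeta k}(\tau)|+(1+|\tau|)^{-\alpha/3}|\hat r|\Big).
\]
For $|\xi|\le1$ the left side is at most $|\hat w|$. Each of these majorants is
bounded in $L^2$ and has uniformly small tails as $|\tau|\to\infty$. This proves
the claim for $\ep^2u_{xx}$. The rest follows from \eqref{flux} and
$\|\ep v_x\|_2^2\le\|v\|_2\|\ep^2v_{xx}\|_2$.
\end{proof}

\begin{lemma}\label{tight}
For $0<T\le T_0<1$,
$\ \limsup_n\int_0^T\!\int|x|u_n^2\,dx\,dt\le C(T_0)\,T$.
\end{lemma}

\begin{proof}
We may assume $T_0\ge1/2$. If $1/T_n\le\rho\le1$, replacing $T_n$ by $\rho T_n$ in
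\eqref{scale} preserves \eqref{norm}. Lemma~\ref{bounds} and scaling then give
$\int_{\rho/4}^{\rho T_0}\|G_n\|_1dt\le C\rho^{1-\alpha}$. Since the unscaled
solution lies in $C([0,1];H^3)$, also
$\int_0^{1/T_n}\|G_n\|_1dt\le CT_n^{\alpha-1}$. Summing over $\rho=2^{-i}T/T_0$
gives
\[
\int_0^T\|G_n\|_1\,dt\le CT^{1-\alpha}+o(1).
\]
By \eqref{sq} and \eqref{laws}, $D(u_n^2)+2\partial_xG_n\le kg_n^2$. Multiply by
$\min(|x|,R)$, integrate in $x$, use \eqref{comp} and let $R\to\infty$:
\[
\int|x|u_n^2\,dx\le\int|x|g_n^2\,dx+2I^\alpha\|G_n\|_1 .
\]
Here $\int|x|g_n^2\le\int|x|u_0^2$. Integration over $(0,T)$ ends the proof.
\end{proof}

\subsection{Averaging over stationary cnoidal waves}

For $-1<e<1$, the equation $w''+w^2/2=1/2$ has exactly one periodic orbit with
$p^2=w-w^3/3-2e/3$, where $p=w'$. Let $P(e)$ be its period and
$\langle\cdot\rangle$ the mean over a period. Put
\[
\theta(e)=\langle w\rangle,\qquad b=\theta-e,\qquad \omega=1-e\theta,\qquad
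S=1-\theta^2 .
\]
Since $\langle w^2\rangle=1$, we have $|\theta|<1$. As $e\to1$ the orbit shrinks to
the centre $w=1$. As $e\to-1$ the period tends to infinity, and only a bounded
part of it is spent outside any neighbourhood of the saddle $w=-1$. So $\theta$
extends continuously, with $\theta(\pm1)=\pm1$.

\begin{lemma}\label{cn}
On $(-1,1)$ we have $d\theta/de\ge1/6$ and $3\omega\,d\theta/de>S$.
\end{lemma}

\begin{proof}
We first derive the classical Picard--Fuchs relations. Averaging $(wp)'$,
$(w^2p)'$, $p^2$ and $wp^2$, and eliminating $\langle w^3\rangle$ and
$\langle w^4\rangle$, gives $\langle p^2\rangle=\frac25b$ and
$\langle wp^2\rangle=\frac27\omega$. In particular $b>0$. Let primes now denote
$d/de$. Differentiating $\oint w^jp\,dw=P\langle w^jp^2\rangle$ gives
$-P\langle w^j\rangle/3$. Hence $(Pb)'=-\frac56P$ and
$(P\omega)'=-\frac76P\theta$. Eliminating $P'/P$ leads to
\begin{equation}\label{ric}
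\theta'=\frac16+\frac{b^2}{6(1-e^2)}=\frac{2\omega-S}{6(1-e^2)} .
\end{equation}
This proves the first claim. Since $S(1-e^2)=\omega^2-b^2$,
\[
3\omega\theta'-S=\frac{\Delta}{2(1-e^2)},\qquad \Delta=2b^2-\omega S .
\]
As $e\to1$, the bounds $0<b<1-e$ and \eqref{ric} give $\theta'\to1/6$. So
$(b,\omega,S)\sim(5,7,2)(1-\theta)$, and $\Delta>0$ near $e=1$. The identity
$eS=\theta\omega-b$ gives $\Delta'=3\theta'(b+\theta\omega)-4b+\theta S$. At a zero
of $\Delta$ we have $3\omega\theta'=S$ and $2b^2=\omega S$. Using
$\theta b=\omega-S$, we find there
\[
b\Delta'=\tfrac12S^2+2S(\omega-S)-2\omega S=-\tfrac32S^2<0 .
\]
At the largest zero, however, $\Delta'\ge0$. So $\Delta$ has no zero.
\end{proof}

From now on $e=e(\theta)$ is the inverse function, which is $6$-Lipschitz on
$[-1,1]$. For $z=(\bar u,\sigma)$ with $\sigma\ge0$ put
\begin{equation}\label{state}
a=|z|,\qquad \theta=\bar u/a,\qquad F=\tfrac12a^2,\qquad G=\tfrac13a^3e(\theta).
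\end{equation}
Both $F$ and $G$ are locally Lipschitz in $z$ and vanish at $z=0$. Let
$\Omega=\Sigma\setminus\{x=0\}$.

\begin{lemma}\label{limit}
Along a subsequence, $(u_n,p_n)$ generates a Young measure $\nu_{x,t}$. Let
$\bar u$ and $\sigma$ be the mean and standard deviation of its first component.
Then $z=(\bar u,\sigma)$ belongs to $\mathcal X$ and to every $L^4(\R\times J)$, and
\begin{equation}\label{zb}
\|z(t)\|_2\le t^{-\alpha/4},\qquad
\int_0^T\!\!\int|x||z|^2\,dx\,dt\le C(T_0)T\quad(T\le T_0<1).
\end{equation}
With $F,G$ given by \eqref{state}, $F_n\to F$ and $G_n\to G$ in
$L^1_\loc(\Omega)$, and
\begin{equation}\label{sys}
D\bar u+F_x=0,\qquad z\cdot Dz+G_x\le0\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{data}, $g_n\to0$ in $L^2(|x|>r)$ for each $r>0$. Mollify $F_n$ and $G_n$
in time at a fixed scale. By \eqref{sq}, \eqref{laws} and Lemma~\ref{bounds}, the
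results are bounded in $W^{1,1}_\loc(\Omega)$. By $t$-equicontinuity, the
mollification error is small in $L^1$ uniformly in $n$. So a subsequence of
$(F_n,G_n)$ converges in $L^1_\loc(\Omega)$ and almost everywhere to some $(F,G)$.
We may assume that $(u_n,p_n)$ generates probability measures $\nu$.

Since $\ep_n^2\partial_x^2u_n\to0$ in distributions,
$F=\int\frac12u^2d\nu=\frac12a^2$. By \eqref{flux}, $\nu$ is supported on the curve
$p^2=a^2u-u^3/3-2G$. For $\phi\in C_c^1(\R^2)$ we have
$\ep_n\partial_x\phi(u_n,p_n)\to0$ in distributions. Hence, almost everywhere,
\[
\int\big[p\,\phi_u+(F-\tfrac12u^2)\phi_p\big]\,d\nu=0 .
\]
The curve consists of finitely many orbits of $du/dy=p$, $dp/dy=F-u^2/2$. On each
nonconstant orbit, the last identity says that $\nu$ is a constant multiple of
$dy$. A nonconstant orbit that is not periodic either tends to an equilibrium or
escapes to infinity with $p^2\sim|u|^3/3$. In both cases
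$\int(1+u^2)dy=\infty$, so it carries no mass. The curve contains an equilibrium
or a periodic orbit only if $|G|\le a^3/3$, and then exactly one. So $\nu$ is the
mean over that orbit, and scaling gives \eqref{state}.

The mean square difference of two random variables is at least the squared
difference of their means plus the squared difference of their standard
deviations. Apply this, for fixed $s$, to any joint Young measure of $u_n(x,t)$
and $u_n(x,t-s)$. Fatou's lemma in $s$ then gives
\[
\iint\varphi\,\mathcal E[z]\le\liminf_n\iint\varphi\,\mathcal E[u_n],
\qquad 0\le\varphi\in C_c(\Sigma).
\]
By Lemma~\ref{bounds}, $z\in\mathcal X$. By that lemma and \eqref{norm},
$u_n^2\rightharpoonup|z|^2$ in $L^1$ on bounded subsets of $\Sigma$. Passing to the
limit in \eqref{laws} with the help of \eqref{sq} gives \eqref{sys}. The bounds
on $z$ follow by lower semicontinuity.
\end{proof}

\subsection{Entropies of the averaged system}

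Let primes denote $d/d\theta$, and define $H$ by
\begin{equation}\label{H}
\omega H''=-eH',\qquad H(-1)=0,\qquad H(1)=1 .
\end{equation}
Lemma~\ref{cn} gives $1-|\theta|\le\omega\le7(1-|\theta|)$. So
$H'=C\exp(-\int_0^\theta e/\omega)$ is positive and tends to zero at both ends. Put
$\nn=(1,0)$ and
\begin{gather*}
\mu=H-\tfrac12\theta H',\qquad N=\tfrac12H'+e\mu,\\
\eta_+=FH(\theta),\qquad \eta_-=F-\eta_+,\qquad
q_+=\tfrac13a^3N,\qquad q_-=G-q_+ .
\end{gather*}
By \eqref{H}, $\mu'=H'/(2\omega)>0$ and $dN/de=\mu$. Both $\mu$ and $N$ increase
from $0$ to $1$. Hence $N\ge\max(0,e)$, that is,
\begin{equation}\label{sign}
q_+\ge0,\qquad q_-\le0 .
\end{equation}
Regard $q_+$ as a function of $(F,G)$, with $e=3G/a^3$. Then $\partial_Gq_+=\mu$ and
$\partial_Fq_+=a(N-e\mu)=aH'/2$. Also $\nabla\eta_+=\mu z+\frac12aH'\nn$. Therefore
\begin{equation}\label{compat}
\nabla\eta_\pm=(\partial_Gq_\pm)\,z+(\partial_Fq_\pm)\,\nn .
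\end{equation}

\begin{lemma}\label{convex}
The functions $\eta_\pm$ are convex on the half-plane $\sigma\ge0$, and their
gradients are $1$-Lipschitz.
\end{lemma}

\begin{proof}
Let $h=H$ or $h=1-H$. For $\sigma>0$, the Hessian of $Fh(\theta)$ in the polar
frame has radial entry $h>0$ and determinant
\[
d=h^2+\tfrac12h(Sh''-\theta h')-\tfrac14Sh'^2 .
\]
By \eqref{H}, $h'-\theta h''=h'/\omega$ and $h'''=-e'h'/\omega^2$. Hence
\[
d'=\tfrac12h\,(3h'-3\theta h''+Sh''')=\frac{hh'}{2\omega^2}\,(3\omega-Se').
\]
By Lemma~\ref{cn}, $d'$ has the sign of $h'$. At the endpoint where $h$ vanishes,
$d\to0$, because $S|h''|\le2|h'|\to0$. So $d>0$ on $(-1,1)$. Both Hessians are
thus positive, and their sum is the identity.
\end{proof}

To use these entropies we need a chain rule in $x$ for the weak solution $z$.

\begin{lemma}\label{chain}
Let $Q(F,G)$ be of class $C^2$ on $\R^2$, with $Q_G\ge0$, and with $Q=0$ for
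$F\ge R^2/2$. Then
\[
\partial_xQ+(Q_G\,z+Q_F\,\nn)\cdot Dz\le0\qquad\text{in }\mathcal D'(\Omega).
\]
\end{lemma}

\begin{proof}
Fix $0\le\varphi\in C_c^\infty(\Omega)$. A superscript $h$ denotes translation by
$h>0$ in $x$. Let $\mathcal Z=(z^{h\rho})_{0<\rho<1}$, which has values in
$L^2((0,1);\R^2)$. For small $h$, integration of \eqref{sys} gives, near the
support of $\varphi$,
\begin{equation}\label{diff}
F^h-F=-h\int_0^1D\bar u^{h\rho}\,d\rho,\qquad
G^h-G\le-h\,\mathcal Z\cdot D\mathcal Z .
\end{equation}
By mollification, the first relation can be tested with any function in $X$
supported there. The second can be tested with any such function that is bounded
and nonnegative. Indeed, $|\mathcal Z|^2\le h^{-1}t^{-\alpha/2}$ by \eqref{zb}, so
for fixed $h$ the products of $\mathcal Z$ with the mollified test functions are
bounded in $X$.

Test the first relation with $\varphi(a^h-a)$, which tends to zero in $X$. Since
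$|a^h-a|^3\le2(F^h-F)(a^h-a)$, we obtain
\begin{equation}\label{cube}
\iint\varphi\,|a^h-a|^3=o(h).
\end{equation}
Put $Z=(z,z^h,\mathcal Z)$. Let $0\le\chi(Z)\le1$ be a Lipschitz cutoff with bounded
support, equal to $1$ for $|Z|\le2(R+2)$. Where $(1-\chi)(Q^h-Q)\ne0$ we have
$\min(a,a^h)\le R$ and $|Z|>2(R+2)$. This forces
\[
|a^h-a|^3+\int_0^1|a^{h\rho}-a|^3d\rho\ge1 .
\]
Since $Q$ is bounded on the states \eqref{state}, \eqref{cube} gives
$\iint\varphi(1-\chi)|Q^h-Q|=o(h)$.

Now write $Q^h-Q=b_1(F^h-F)+b_2(G^h-G)$, where $(b_1,b_2)$ is the mean of
$\nabla Q$ over the segment from $(F,G)$ to $(F^h,G^h)$. Then $b_2\ge0$. The
functions $\chi b_1$, $\chi b_2$ and $\chi b_2\mathcal Z$ are bounded and Lipschitz
in $Z$, uniformly in $h$. By \eqref{diff},
\[
\iint\varphi\,\frac{Q^h-Q}{h}\le
-\int_0^1\langle D\bar u^{h\rho},\varphi\chi b_1\rangle\,d\rho
-\langle D\mathcal Z,\varphi\chi b_2\mathcal Z\rangle+o(1).
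\]
As $h\to0$, $\mathcal Z\to z$ in the norms on the right of \eqref{pair}. The two
test functions are bounded in $X$ and converge in $L^2$. So they converge weakly
in $X$, to $\varphi Q_F$ and $\varphi Q_Gz$. This proves the lemma.
\end{proof}

\begin{lemma}\label{entropy}
$D\eta_\pm(z)+\partial_xq_\pm\le0$ in $\mathcal D'(\Omega)$.
\end{lemma}

\begin{proof}
Take $\beta_i\in C_c^\infty(-1,1)$ with $0\le\beta_i\uparrow1$. Put
$\mu_i=\int_{-1}^\theta\beta_i\mu'\,d\theta$ and $N_i=\int_{-1}^e\mu_i\,de$. Then
$N_i$ is affine in $e$ near $\pm1$, and we extend it affinely to $\R$. Take cutoffs
$0\le\rho_i\le1$ in $C_c^\infty(0,\infty)$, equal to $1$ on $[1/i,i]$, with
$|a\rho_i'|+|a^2\rho_i''|\le C$. Since $0\le\mu_i\le1$, Lemma~\ref{chain} applies to
$Q=\frac13\rho_i(a)a^3N_i(3G/a^3)$ and to $\rho_i(a)G-Q$. For the first function,
\[
Q_Gz+Q_F\nn=\rho_i\Lambda_i+\tfrac13a^2\rho_i'N_i\nn,\qquad
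\Lambda_i=\mu_iz+a(N_i-e\mu_i)\nn .
\]
The derivative of $\Lambda_i$ consists of uniformly bounded terms and the term
$\beta_i\mu'(z-ae\nn)\otimes\nabla\theta$. The same formula with $\beta_i=1$ gives
the Hessian of $\eta_+$, so this term is also bounded, by Lemma~\ref{convex}.

For both choices, therefore, the vector fields multiplying $Dz$ are uniformly
Lipschitz in $z$. By \eqref{compat} they converge pointwise to $\nabla\eta_\pm$.
After composition with $z$ and multiplication by a test function they converge
weakly in $X$. Hence $\partial_xq_\pm+\nabla\eta_\pm(z)\cdot Dz\le0$, and
\eqref{cvx} ends the proof.
\end{proof}

\section{Large-Time Solution of the Time-Fractional KdV Equation}

We keep the subsequence of Lemma~\ref{limit} and identify its limit.

\subsection{Absence of oscillations}

Let $\chi(x)$ be smooth and nondecreasing, equal to $0$ for $x\le r$ and to $1$ for
$x\ge2r$, where $r>0$. Put $Y=\int\chi\,\eta_-(z)\,dx$. Since
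$q_-\in L^1(\R\times J)$, Lemma~\ref{entropy} and \eqref{sign} give
\[
DY\le\int\chi'q_-\,dx\le0 .
\]
By \eqref{zb}, $\int_0^TY\,dt=O(T)$. So $Y=0$ by \eqref{comp}. Hence $z=(a,0)$ for
$x>0$. The same argument with $\eta_+$ and $\chi(-x)$ gives $z=(-a,0)$ for $x<0$.

Thus the Young measure is a point mass at an equilibrium. Write $U=\bar u$.
Lemmas \ref{bounds} and \ref{tight} and \eqref{norm} give
\begin{equation}\label{strong}
u_n\to U\ \text{ in }L^2(\Sigma)\cap L^4_\loc(\Sigma),\qquad xU\ge0,\qquad
DU+(U^2/2)_x=0\ \text{ in }\Omega .
\end{equation}
Also $\ep_n^2\partial_x^2u_n\rightharpoonup0$ in $L^2_\loc$. Since $G_n\to U^3/3$,
\eqref{flux} shows that $p_n\to0$ in $L^2_\loc(\Omega)$.

\subsection{The layer at the origin}

The memory acts on $U$ as a point source $mk(t)\delta_0(x)$. Dispersion decides
how its output is divided between the two sides. Define
\begin{equation}\label{split}
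(m_+,m_-)=\big(\tfrac43m,\tfrac13m\big)\ \text{ if }m\ge0,\qquad
(m_+,m_-)=(0,|m|)\ \text{ if }m<0,
\end{equation}
so that $m_+-m_-=m$. There is a nondecreasing $w\in C^1(\R)$ with
\[
w''+\tfrac12w^2=m_\pm\ \text{ for }\pm y>0,\qquad w(\pm\infty)=\pm\sqrt{2m_\pm}.
\]
For $m=0$ take $w=0$. Otherwise put $a_0=\sqrt{2m_-}$ and
\[
w(y)=-a_0+3a_0\sech^2\big(\tfrac12\sqrt{a_0}\,(y-y_1)\big)\qquad(y\le0).
\]
If $m>0$, take $y_1=0$ and $w=2a_0$ for $y\ge0$. If $m<0$, take $y_1>0$ with
$\cosh(\sqrt{a_0}\,y_1/2)=3$, and $w=-12(y+\sqrt{18/a_0})^{-2}$ for $y\ge0$. In the
latter case both pieces have value $-2a_0/3$ and slope $\sqrt8\,a_0^{3/2}/9$ at
$y=0$. Thus
\begin{equation}\label{w0}
w(0)=\sqrt{8m/3}\quad(m>0),\qquad w(0)=-\sqrt{8|m|}/3\quad(m<0).
\end{equation}

\begin{lemma}\label{layer}
Let $W_\pm=\pm\sqrt{2m_\pm k(t)}$. For every $J$,
\begin{equation}\label{trace}
\lim_{r\to0}\frac1r\int_J\int_{r<\pm x<2r}|U-W_\pm|^3\,dx\,dt=0 .
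\end{equation}
If $m\ne0$ and $x_n/\ep_n\to0$, then
$\int_Ju_n(x_n,t)\,dt\to w(0)\int_J\sqrt{k}\,dt$.
\end{lemma}

\begin{proof}
Put $W=k^{1/2}w(k^{1/4}x/\ep_n)$ and $v=u_n-W$. Then
$(\ep_n^2W_{xx}+W^2/2)_x=mk\delta_0$. Subtract this from the first equation in
\eqref{laws} and multiply by $v$:
\begin{gather}
\partial_x\mathcal H+\tfrac12W_xv^2+v\,Du_n=k(g_n-m\delta_0)v,\label{rel}\\
\mathcal H=\ep_n^2\big(vv_{xx}-\tfrac12v_x^2\big)+\tfrac12Wv^2+\tfrac13v^3 .\notag
\end{gather}
Test \eqref{rel} with $\psi(t)\chi(x)$. Here $0\le\psi\in C_c^\infty(0,1)$, and
$\chi$ equals $1$ for $|x|\le r$, vanishes for $|x|\ge2r$ and is linear in
between.

The source term equals $\int\chi g_nV_n\,dx-mV_n(0)$, where $V_n=\int\psi kv\,dt$.
By Lemma~\ref{avg}, $|V_n|+\ep_n|V_n'|\le C$. If $K_n\to\infty$, this term tends to
zero because $m=0$ and $\|g_n\|_1\to0$. If $K_n=K$, it equals
\[
K^{-4/3}\int u_0(y)\big[(\chi V_n)(y/L_n)-V_n(0)\big]\,dy,
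\]
which tends to zero because $\ep_nL_n\to\infty$.

Since $w$ and $yw'$ are bounded, $D^*(\psi W)$ is bounded uniformly in $x$ and $n$.
So \eqref{sq} gives
\[
\iint\psi\chi\,v\,Du_n\ge\iint\chi\big[\tfrac12u_n^2D^*\psi-u_nD^*(\psi W)\big]
\ge-C\int_0^1\!\!\int_{|x|<2r}(u_n^2+|u_n|).
\]
By Section 4.1, $\mathcal H$ converges weakly in $L^1_\loc(\Omega)$ to
$\frac16(U-W_\pm)^2(2U+W_\pm)$ for $\pm x>0$. Both $U$ and $W_\pm$ have the sign of
$x$, so $\pm(2U+W_\pm)\ge|U-W_\pm|$. Altogether,
\[
\frac1{6r}\sum_\pm\iint_{r<\pm x<2r}\psi|U-W_\pm|^3
+\limsup_n\frac12\iint\psi\chi W_xv^2
\le C\int_0^1\!\!\int_{|x|<2r}(U^2+|U|).
\]
Since $W_x\ge0$, letting $r\to0$ gives \eqref{trace}.

If $m\neq0$, then $w'>0$ for $y<0$. In the variable $y=x/\ep_n$, the same
inequality with $r\to0$ shows that $v(\ep_ny,t)\to0$ in
$L^2_\loc(\{y<0\}\times(0,1))$. By Lemma~\ref{avg}, the functions
$y\mapsto\int_Jv(\ep_ny,t)\,dt$ are uniformly Lipschitz. So they tend to zero along
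any sequence $y_n\to0$.
\end{proof}

\subsection{The self-similar wave}

A \emph{half-line wave of mass $m_0\ge0$} is a function $V\ge0$ in $\mathcal X$,
vanishing for $x<0$, such that for all $J$ and $R>0$
\begin{equation}\label{half}
\begin{gathered}
DV+(V^2/2)_x=0\quad(x>0,\ 0<t<1),\\
\lim_{r\to0}\frac1r\int_J\int_r^{2r}\big|\tfrac12V^2-m_0k\big|\,dx\,dt=0,\qquad
\int_0^T\!\!\int_0^RV\,dx\,dt=o(T^\alpha)\quad(T\to0).
\end{gathered}
\end{equation}
The restrictions of $U(x,t)$ and $-U(-x,t)$ to $x>0$ are half-line waves of masses
$m_+$ and $m_-$. The first two conditions follow from \eqref{strong} and
\eqref{trace}. For the third, \eqref{zb} gives
$\int_0^T\!\int(T^{\alpha/2}+|x|)U^2\le CT$. By the Cauchy--Schwarz inequality, the
last integral in \eqref{half} is then $O(T|\log T|^{1/2})$.

\begin{lemma}\label{unique}
There is at most one half-line wave of each mass, and for mass zero it is $V=0$.
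If one of positive mass exists, then for every $m_0>0$ the wave is
\begin{equation}\label{ss}
V_{m_0}(x,t)=\sqrt{m_0}\;t^{-\alpha/2}f\Big(\frac{x}{\sqrt{m_0t^\alpha}}\Big),
\end{equation}
where $f\ge0$ depends only on $\alpha$, $f\in L^2(0,\infty)$ and $\int f=1$.
\end{lemma}

\begin{proof}
Let $V=V(x,t)$ and $\tilde V=\tilde V(y,t)$ be waves of the same mass. Let $s$ be an
odd, nondecreasing, Lipschitz approximation of the sign function with $|s|\le1$.
Let $\eta$ be its primitive with $\eta(0)=0$, and put
$B(v,b)=\int_b^vs(\rho-b)\rho\,d\rho$ for $v,b\ge0$. As a function of $v^2/2$, $B$ is
convex with derivative $s(v-b)$. Hence
\[
B(V^h,\tilde V)-B(V,\tilde V)\le s(V^h-\tilde V)\cdot\tfrac12\big[(V^h)^2-V^2\big].
\]
Use the first relation in \eqref{diff} for $V$, divide by $h$ and let $h\to0$ as in
Lemma~\ref{chain}. This gives $\partial_xB(V,\tilde V)\le-s(V-\tilde V)DV$. Add the
corresponding inequality for $\tilde V$ and use \eqref{cvx}:
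\[
\partial_xB(V,\tilde V)+\partial_yB(\tilde V,V)+D\eta(V-\tilde V)\le0 .
\]
Let $s$ tend to the sign function. Both values of $B$ tend to
$\frac12|V^2-\tilde V^2|$. Then take test functions $\varphi(\frac{x+y}2,t)$ times an
approximate identity in $x-y$. With $y=x$ we obtain
\[
\tfrac12\partial_x|V^2-\tilde V^2|+D|V-\tilde V|\le0 .
\]
Let $\chi_R$ equal $1$ on $[0,R]$ and decrease linearly to $0$ on $[R,R+1]$. Multiply
by $\chi_R$ and by a cutoff rising linearly on $[r,2r]$, and let $r\to0$. The
boundary condition gives $D\int\chi_R|V-\tilde V|\,dx\le0$. So $V=\tilde V$ by
\eqref{comp}.

If $V$ has mass $m_0$, so has $\rho^{\alpha/2}V(\rho^{\alpha/2}x,\rho t)$ for
$0<\rho\le1$, and $\rho V(x/\rho,t)$ has mass $\rho^2m_0$ for every $\rho>0$.
Uniqueness now gives \eqref{ss}. Finally, apply the same cutoffs to the equation
for $V_1$, and use \eqref{comp} with both signs:
\[
\int\chi_RV_1\,dx=1-I^\alpha\int_R^{R+1}\tfrac12V_1^2\,dx .
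\]
As $R\to\infty$ the last term tends to zero in $L^1(0,1)$. So $\int f=1$.
\end{proof}

We set $V_0=0$, extend $f$ by zero to negative arguments, and use \eqref{ss} for
all $t>0$. We have shown that
\begin{equation}\label{U}
U(x,t)=V_{m_+}(x,t)-V_{m_-}(-x,t).
\end{equation}
The limit does not depend on the subsequence, so the whole sequence converges.

\subsection{Convergence at every large time}

\begin{lemma}\label{end}
$u_n(\cdot,1)\to U(\cdot,1)$ in $L^2(\R)$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R)$ we have
$\langle u_n,\phi\rangle=\langle g_n,\phi\rangle+I^\alpha\langle F_n,\phi'\rangle$ and
$|\langle F_n,\phi'\rangle|\le Ct^{-\alpha/2}$. So the functions
$\langle u_n,\phi\rangle$ are equicontinuous on $[\frac12,1]$, and
$u_n(1)\rightharpoonup U(1)$. It remains to bound $Y_n=\|u_n\|_2^2$ at $t=1$.

We have $DY_n\le2k\langle g_n,u_n\rangle$. Fix $0<h<1/2$. For $t>1-h$,
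\[
D\big(Y_n1_{t>1-h}\big)\le2k\langle g_n,u_n\rangle+\int_0^{1-h}\kappa(t-s)Y_n(s)\,ds .
\]
Apply \eqref{comp} with initial time $1-h$ and evaluate at $t=1$:
\begin{gather*}
Y_n(1)\le\frac2{\Gamma(\alpha)}\int_{1-h}^1(1-t)^{\alpha-1}k\langle g_n,u_n\rangle\,dt
+\int_0^{1-h}P_h(s)Y_n(s)\,ds,\\
P_h(s)=\frac{\sin\pi\alpha}{\pi}\,\frac{h^\alpha}{(1-h-s)^\alpha(1-s)} .
\end{gather*}
Lemma~\ref{avg} gives $|\int_t^1\langle g_n,u_n\rangle|\le C(1-t)^{1-5\alpha/12}$.
After integration by parts, the first term is $O(h^{7\alpha/12})$ uniformly in $n$.
By \eqref{norm}, \eqref{strong} and dominated convergence, the second term tends
to
\[
\|U(1)\|_2^2\int_0^{1-h}P_h(s)\,s^{-\alpha/2}\,ds .
\]
The function $P_h$ is a probability density on $(-\infty,1-h)$. As $h\to0$ it
concentrates at $s=1$ and tends to zero uniformly near $s=0$. Hence
$\limsup Y_n(1)\le\|U(1)\|_2^2$.
\end{proof}

\begin{theorem}\label{main}
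Let $0<\alpha<1$. The half-line waves \eqref{ss} exist. Let $u$ solve \eqref{kdv}
with any datum satisfying \eqref{data}, and put
\[
(M_+,M_-)=\big(\tfrac43M,\tfrac13M\big)\ \text{ if }M\ge0,\qquad
(M_+,M_-)=(0,|M|)\ \text{ if }M<0 .
\]
Then
\begin{equation}\label{profile}
\lim_{t\to\infty}t^{\alpha/4}\,
\big\|u(x,t)-V_{M_+}(x,t)+V_{M_-}(-x,t)\big\|_{L^2(dx)}=0 .
\end{equation}
If $M\ne0$, then for every fixed $x\in\R$ and $\rho>1$,
\begin{equation}\label{amp}
\lim_{T\to\infty}\frac{\int_T^{\rho T}u(x,t)\,dt}{\int_T^{\rho T}\sqrt{k(t)}\,dt}
=\begin{cases}\sqrt{8M/3},&M>0,\\[2pt]-\sqrt{8|M|}/3,&M<0.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the continuous function $t^{\alpha/4}\|u(t)\|_2$ is unbounded. Choose
$T_n\to\infty$ so that its maximum $K_n$ over $[0,T_n]$ is attained at $T_n$, and
$K_n\to\infty$. Then \eqref{seq} holds and $\|u_n(1)\|_2=1$. But $m=0$, so $U=0$ by
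\eqref{U}. This contradicts Lemma~\ref{end}.

Hence \eqref{seq} holds with a constant $K_n=K$ for every sequence $T_n\to\infty$,
and $m=MK^{-4/3}$. Any datum with $M\ne0$ now produces a half-line wave of positive
mass, which proves existence. Undoing \eqref{scale} in Lemma~\ref{end} and
\eqref{U} gives \eqref{profile}. For \eqref{amp}, use \eqref{w0} and
Lemma~\ref{layer} with $x_n=x/L_n$ and $J=[\frac1{2\rho},\frac12]$.
\end{proof}

\section{Results and Discussion}

Theorem~\ref{main} gives the exact decay of the wave energy:
\[
\lim_{t\to\infty}t^{\alpha/2}\|u(t)\|_2^2=|M|^{3/2}\,\|f\|_2^2\times
\begin{cases}\sqrt3,&M\ge0,\\1,&M<0.\end{cases}
\]
So no solitary wave persists, however close $\alpha$ is to $1$. For the linearized
equation with $M\ne0$, Plancherel's formula gives the slower rate $t^{-\alpha/3}$.
The nonlinearity therefore governs the large-time behaviour even of very small
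pulses. Dispersion cannot be ignored either. The half-line waves solve the
equation without the term $u_{xxx}$, but that term fixes their masses, and it
makes a positive pulse emit a negative wave of comparable size.

We now return to \eqref{phys} and to the pulse $\Phi(\xi,0)=A_0\sech^2(c\xi)$ of
\cite{EW}, with $c>0$. For the rarefactive polarity, $AA_0>0$ and
$M=2AA_0/(cB^{2/3})>0$. Then \eqref{profile} becomes
\[
\Phi(\xi,\tau)=\frac{\ell}{A\tau^\alpha}\Big[2f\Big(\frac{\xi}{2\ell}\Big)
-f\Big(-\frac\xi\ell\Big)\Big]+o(\tau^{-\alpha/4})\quad\text{in }L^2(\R),
\qquad \ell^2=\frac{2AA_0}{3c}\,\tau^\alpha .
\]
A rarefactive wave spreads forward. A compressive wave of half its height and half
its width spreads backward. For a given initial pulse, neither depends on the
value of $B>0$.

If the pulse is the KdV soliton of speed $v$, then $A_0=3v/A$ and $c^2=v/(4B)$. In
the time-averaged sense of \eqref{amp}, the amplitude studied in \cite{EW} obeys
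\[
\Phi(0,\tau)\sim-\frac{8\,(2v\lambda^7)^{1/4}}{3\gamma+\lambda^4}\,
\frac{\tau^{-\alpha/2}}{\sqrt{\Gamma(1-\alpha)}}\qquad(\tau\to\infty).
\]
Its modulus decreases with $\gamma$, in agreement with \cite{EW}. The increase with
$\alpha$ reported there cannot persist: of two orders, the larger eventually gives
the smaller mean amplitude.

Some questions remain open. The profile $f$ is characterized uniquely by
\eqref{half}, but we have no closed form for it. Formula \eqref{amp} is proved for
time averages and not at each instant. The proof gives no rate of convergence in
\eqref{profile}, so it does not say how accurate the limit is at a given finite
time, such as the value $\tau=10$ used in \cite{EW}.

\end{document}
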